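\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathfrak M}
\newcommand{\w}{\mathfrak w}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Stochastic Loewner evolution determines its Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for conformally invariant Markovian Loewner evolutions on multiply connected domains and bordered surfaces. Either the evolution starts as $SLE_6$, or the law of an arbitrarily short initial piece determines the surface up to conformal equivalence. The diffusivity and the drift may be any continuous functions of the moduli. We also show that no surface has to be given in advance. If a Loewner evolution is driven by a finite-dimensional analytic diffusion, and its coefficients depend continuously on the hull, then near its starting point it is a diffusion on the moduli space of a compact Riemann surface with a reflection and marked points.
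\end{abstract}

\section{Introduction}

In a simply connected domain, conformal invariance and the domain Markov property leave a one-parameter family of random slits, Schramm's $SLE_\kappa$ \cite{S}. The value $\kappa=6$ is distinguished by locality: the slit is not affected by parts of the boundary which it has not reached \cite{LSW}. In a multiply connected domain a growing slit changes the conformal type. Bauer and Friedrich \cite{BF1,BF2} therefore coupled the Komatu-Loewner equation to a diffusion on moduli space, whose drift is not fixed by Schramm's two axioms. Their construction was developed by Chen and Fukushima \cite{CF}. Drifts given by partition functions, in domains and on surfaces of higher genus, were studied in \cite{FK,K2,Z,L,D2}.

These works start from a surface and produce a process. Two questions about the opposite direction arise. First, how much of the surface does the process retain? It might ignore a hole, or have the same law in two inequivalent domains. Second, are moduli spaces the only finite-dimensional state spaces that can drive such an evolution? Bauer and Friedrich asked in \cite{BF1} whether their diffusion is singled out by its properties, locality among them. The closest results known to us are those of \cite{CF,CFS}. For a particular drift and constant $\kappa$, they show that the evolution is local if and only if $\kappa=6$, and that it is then $SLE_6$.

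We answer both questions. Theorem \ref{T:torelli} is a Torelli theorem. If evolutions on two surfaces have the same law near their starting points, then either both start as $SLE_6$, or the identification of the two small neighbourhoods extends to an isomorphism of the surfaces. The topologies, the marked points and the coefficients may all differ. Theorem \ref{T:structure} is a converse to the construction of \cite{BF1}. We keep the form of its equations and let all their ingredients be arbitrary analytic functions of $d$ parameters. If the coefficients of the driving function depend continuously on the hull, then there is a compact Riemann surface on whose moduli space the evolution takes place. Its genus $g$ satisfies $3g-3\le d$, and it is unique unless the evolution starts as $SLE_6$. Both theorems concern the evolution up to a small stopping time.

We use the action of vector fields on moduli space \cite{K1,TUY,D2}. Recovering a surface from boundary data is in the spirit of the Calder\'on problem \cite{LU,B}. In Section 4 we use Dub\'edat's commutation argument \cite{D1}, whose outcome is also the defining relation of Gibbons--Tsarev systems \cite{O}. The stabilizer of a generating series comes from Fliess's realization theory \cite{F}, the Wronskian identity from Razmyslov's work \cite{R}, and the passage from a ring of Laurent series to a curve from the Krichever--Mumford dictionary \cite{M}. Subalgebras of the vector fields on a curve that is already given are described in \cite{BI}.

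\section{Loewner equation and moduli}

A \emph{marked surface} $S=(X,\sigma,D,p,z)$ consists of a compact connected Riemann surface $X$, an antiholomorphic involution $\sigma$, a fixed point $p$ of $\sigma$, a coordinate $z$ with $z(p)=0$ and $z\circ\sigma=\bar z$, and a $\sigma$-invariant effective divisor $D$ not containing $p$. A point of multiplicity $j$ in $D$ is marked together with the $(j-1)$-jet of a coordinate. A bordered surface, in particular a finitely connected domain, is represented by its Schottky double. Then $p$ is a boundary point, and a half-disk in $\{\Im z>0\}$ is a neighbourhood of $p$ in the bordered surface. The definition also covers non-orientable surfaces. Functions, vector fields and differentials are called real if they are compatible with $\sigma$.

The surface $X$, with the jets along $D$, the point $p$ and the $2$-jet of $z$, has no nontrivial automorphism. We denote by $\M$ a small connected neighbourhood of it in its real moduli space. This is a real analytic manifold.

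Fix $r>0$ such that $\{|z|<5r\}$ is a coordinate disk disjoint from $D$. Let $C=\{|z|=5r/2\}$. Let $E$ be the Banach space of functions that are continuous on $\{r\le|z|\le4r\}$, holomorphic inside, and satisfy $f(\bar z)=\overline{f(z)}$. For $f$ near the identity let $\Delta_f$ be the Jordan domain bounded by $f(\{|z|=3r\})$, with coordinate $\zeta$. Glue $\Delta_f$ to $X^\circ=X\setminus\{|z|\le2r\}$ by $\zeta=f(z)$. The resulting surface $X_f$, with $D$, the point $p_f=\{\zeta=0\}$ and the $2$-jet of $\zeta$, is a point $\pi(f)\in\M$. For a real vector field $u$, holomorphic in $0<|\zeta|<5r$, and a function $Z$ of $f$, put
\[
(\partial_uZ)(f)=dZ(f)[u\circ f].
\]
Then $[\partial_u,\partial_v]=\partial_{[u,v]}$, where $[u,v]=uv'-vu'$.

Let $\g_D$ be the Lie algebra of real meromorphic vector fields on $X$ which vanish on $D$ and have no pole except at $p$. We use the following standard consequences of the Kodaira--Spencer isomorphism and Serre duality, see \cite{K1,TUY} and \cite[Section 2.4]{D2}.

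\begin{itemize}
\item[(V1)] The map $\pi$ is analytic. If $\phi$ is real, conformal, near the identity and fixes $0$, then $\pi(\phi\circ f)$ is an analytic function of $\pi(f)$, $\phi'(0)$ and $\phi''(0)$.
\item[(V2)] Let $Q_f$ be the space of meromorphic quadratic differentials on $X_f$ with poles bounded by $D+3p_f$. Its real elements form the cotangent space at $\pi(f)$, and
\begin{equation}\label{E:pair}
\langle q,\partial_u\pi(f)\rangle=\frac1{2\pi i}\oint_{f(C)}q(\zeta)u(\zeta)\,d\zeta .
\end{equation}
For $f$ in the complexification of $E$, the $Q_f$ have local frames whose restrictions to $X^\circ$ depend holomorphically on $f$.
\item[(V3)] Restricted to the $u$ that are meromorphic at $0$, the map $u\mapsto\partial_u\pi(\id)$ is onto. Its kernel is the direct sum of $\g_D$ and the fields that vanish to third order at $0$.
\end{itemize}

Fix a small $\delta>0$. A \emph{control} is a piecewise continuous function $w:[0,t]\to(-\delta,\delta)$, $0\le t<\delta$, together with a point $x\in(-\delta,\delta)$. It defines a hull $K$ and an element $f\in E$ near the identity by
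\begin{equation}\label{E:loewner}
\partial_sg_s=\frac2{g_s-w(s)},\qquad g_0=\id,\qquad f=g_t-x .
\end{equation}
The surface $X_f$ is the double of the surface from which $K$ has been removed. We give controls the distance $|t-t'|+|x-x'|+\|w-w'\|_{L^1}$. By Gronwall's inequality $f$ is continuous in the control. Controls with $w$ continuous, $w(0)=0$ and $x=w(t)$ are dense. So are \emph{step controls}, for which $w$ takes values $x_1,\dots,x_n$ for durations $t_1,\dots,t_n\ge0$.

Appending a step of duration $s$ at $x+y$, while keeping $x$, replaces $f$ by $h_s\circ f$, where
\begin{equation}\label{E:slit}
h_s(\zeta)=y+\sqrt{(\zeta-y)^2+4s},\qquad \partial_sh_s|_{s=0}=u_y(\zeta):=\frac2{\zeta-y}.
\end{equation}
We also allow the changes of coordinate $\phi_{\mu,\nu}(\zeta)=e^\nu\zeta/(1-\mu\zeta)$ with $|\mu|,|\nu|<\delta$. The parameters $(t_j,x_j,x,\mu,\nu)$ range over a convex set $P_n$ with nonempty interior. The map $\Phi_n=\phi_{\mu,\nu}\circ f$ from $P_n$ to $E$ is analytic on a neighbourhood of $P_n$.

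Now let $S_1,S_2$ be two marked surfaces, with the same $r$. We write $S_1\simeq S_2$ if $z_2^{-1}\circ z_1$ extends to an isomorphism $X_1\to X_2$. Such an isomorphism commutes with the involutions. No condition is placed on the divisors. Differentials on the two surfaces are compared by restricting them to $\Delta_f$.

\begin{lemma}\label{L:common}
If $S_1\not\simeq S_2$, there is a step control with $Q_f^1\cap Q_f^2=0$.
\end{lemma}

\begin{proof}
Suppose not, and fix a step control for which the intersection has least dimension. Let $q=a(\zeta)d\zeta^2$ be a nonzero element of it. Let $y\ne0$ be small and real with $a(y)\neq0$, and put $f_s=h_s\circ f$.

Consider the linear map $(q_1,q_2)\mapsto q_1-q_2$ from $Q^1_{f_s}\oplus Q^2_{f_s}$ to differentials on $\{2r<|z|<3r\}$. By (V2) it is holomorphic in $s$ near $0$. By minimality its rank for small $s>0$ is at most its rank at $0$. The identity theorem, applied to minors, shows that the rank is constant near $0$. Hence $q$ extends to a holomorphic family $q_s\in Q^1_{f_s}\cap Q^2_{f_s}$.

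Let $\dot q$ be the derivative at $s=0$, computed on the fixed surface $X_i^\circ$. It is meromorphic there, with poles bounded by $D_i$. On $\Delta_{f_s}$ write $q_s=a_s(\zeta)d\zeta^2$. By Cauchy's formula $\zeta^3a_s(\zeta)$ is jointly holomorphic. Near $f(C)$, in the coordinate $\zeta=f(z)$, we have $q_s=a_s(h_s)(h_s')^2d\zeta^2$. So
\[
\dot q=(\dot a+u_ya'+2u_y'a)\,d\zeta^2 .
\]
This formula continues $\dot q$ to $\Delta_f$, with a double pole at $y$ and no other pole except at $0$. Thus $R_y=\dot q/q$ is a meromorphic function on both $X_{1,f}$ and $X_{2,f}$. It has a pole at $y$. Its other poles on $X_{i,f}$ lie in a finite set $N_i$ independent of $y$, namely $D_i$, $p_f$ and the zeros of $q$.

The meromorphic functions on $\Delta_f$ that extend to both surfaces form a subfield of each function field, and this subfield is larger than $\C$. It is therefore the function field of a compact Riemann surface $X_*$. The inclusions come from nonconstant holomorphic maps $\rho_i:X_{i,f}\to X_*$ which agree on $\Delta_f$. Choose $y$ so that, for $i=1,2$, the point $\rho_i(y)$ is neither a critical value nor in $\rho_i(N_i)$. The function $R_y$ is pulled back from $X_*$, so it has a pole at every point of the fibre through $y$. That fibre is therefore $\{y\}$, and $\rho_i$ has degree one.

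Now $\rho_2^{-1}\circ\rho_1$ is an isomorphism equal to the identity on $\Delta_f$. It maps $X_1^\circ$ onto $X_2^\circ$ and equals $z_2^{-1}\circ z_1$ near $C$. Gluing the original disks back in gives $S_1\simeq S_2$, a contradiction.
\end{proof}

\begin{theorem}[Independence of moduli]\label{T:indep}
Suppose $S_1\not\simeq S_2$.
\begin{itemize}
\item[(a)] For large $n$, the map $(\pi_1,\pi_2)\circ\Phi_n:P_n\to\M_1\times\M_2$ is a submersion outside a proper analytic subset.
\item[(b)] If $Z_i$ is continuous on $\M_i$ and $Z_1\circ\pi_1\circ\Phi_n=Z_2\circ\pi_2\circ\Phi_n$ for all $n$, then these functions are constant.
\end{itemize}
\end{theorem}

\begin{proof}
Take the control of Lemma \ref{L:common}. Since $Q_f^1+Q_f^2$ has finite dimension, there are small nonzero reals $y_1,\dots,y_l$ such that no nonzero element of this space vanishes at all of them. Append steps of duration zero at the points $x+y_j$, and put $\mu=\nu=0$. The derivatives of $\Phi_n$ in $x,\nu,\mu$ and the new durations are $u\circ f$, with $u=-1,\zeta,\zeta^2,u_{y_j}$.

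Let a covector $(q_1,q_2)$ annihilate their images, and put $q=q_1+q_2$. By \eqref{E:pair}, the first three conditions say that $q$ has no pole at $0$. The others then say that $q(y_j)=0$. So $q=0$, and $q_1=-q_2\in Q_f^1\cap Q_f^2=0$. The map is thus a submersion at one point, and (a) follows by analyticity.

For (b), consider an interior point of $P_n$ at which the map is a submersion. The image of a small neighbourhood is open, and $Z_1(\tau_1)=Z_2(\tau_2)$ on it. So both functions are locally constant there. A segment from this point to any other point of $P_n$ contains only finitely many exceptional points. By continuity the functions are constant along it.
\end{proof}

The proof of (a), with $Q_f$ in place of $Q_f^1\oplus Q_f^2$, shows for any single marked surface that
\begin{equation}\label{E:rank}
\pi\circ\Phi_n\ \text{has generic rank }\dim\M\text{ for large }n .
\end{equation}

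\begin{corollary}
Let $Z_i$ be a continuous function of the moduli of $X_i$ and its jets along $D_i$, and let $Z_1$ be analytic and nonconstant. If $Z_1=Z_2$ whenever the same small hull is removed from both surfaces, then $S_1\simeq S_2$.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{T:indep} and \eqref{E:rank} make $Z_1$ constant on an open set.
\end{proof}

\section{Diffusion on moduli space}

Let $\kappa>0$ and $\beta$ be continuous functions on $\M$. We regard them as functions of $f$ through $\pi$, and require
\begin{equation}\label{E:law}
\kappa(\phi\circ f)=\kappa(f),\qquad
\beta(\phi\circ f)=\frac{\beta(f)}{\phi'(0)}+\frac{\kappa(f)-6}{2}\,\frac{\phi''(0)}{\phi'(0)^2}
\end{equation}
for $\phi$ as in (V1). This is the rule by which a driving function transforms under a conformal map \cite{LSW}, so it expresses conformal invariance.

An \emph{SLE on $S$} is a Loewner chain whose driving function satisfies
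\begin{equation}\label{E:sle}
dW_t=\sqrt{\kappa(f_t)}\,dB_t+\beta(f_t)\,dt,\qquad W_0=0,\qquad f_t=g_t-W_t,
\end{equation}
up to the time $\tau_\delta=\delta\wedge\inf\{t:|W_t|\ge\delta\}$, for some $\delta>0$. Any weak solution is allowed. The diffusions of \cite{BF1,BF2}, and those of \cite{CF} with positive diffusion coefficient, are of this form, see \eqref{E:coeff} below. So is a curve with drift $\kappa\,\partial\log\mathcal Z$, where $\mathcal Z$ is a smooth partition function of weight $(6-\kappa)/(2\kappa)$ at the tip.

Two Loewner chains have the same \emph{germ} if, for some $\delta>0$, their driving functions stopped at $\tau_\delta$ have the same law. For chains on two surfaces this compares the hulls through $z_2^{-1}\circ z_1$. As the coordinates are arbitrary, this can be any conformal identification of two boundary neighbourhoods.

\begin{lemma}\label{L:support}
Up to time $\tau_\delta$, let $W$ be an It\^o process started at $0$, with bounded drift and with diffusivity bounded above and below. Suppose two continuous functions of the control agree a.s.\ on $(W|_{[0,t]},W_t)$ for almost every $t<\tau_\delta$. Then they agree on all controls.
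\end{lemma}

\begin{proof}
By continuity they agree a.s.\ for all $t<\tau_\delta$. Continue $W$ as a Brownian motion after $\tau_\delta$. Let $w$ be smooth on $[0,t]$ with $w(0)=0$. Under an equivalent measure $W-w$ is a Brownian motion run with a bounded clock. So it stays in $(-\epsilon,\epsilon)$ with positive probability, for every $\epsilon>0$. The two functions therefore agree on a dense set of controls.
\end{proof}

\begin{theorem}[Torelli theorem]\label{T:torelli}
If an SLE on $S_1$ and an SLE on $S_2$ have the same germ, then either $S_1\simeq S_2$ or this germ is that of $SLE_6$.
\end{theorem}

\begin{proof}
The law of a continuous semimartingale determines its quadratic variation and its drift in its own filtration. By Lemma \ref{L:support}, $\kappa_1=\kappa_2$ and $\beta_1=\beta_2$ on all controls. By \eqref{E:law} these identities persist on the image of every $\Phi_n$.

Suppose $S_1\not\simeq S_2$. By Theorem \ref{T:indep}, $\kappa_1$ and $\beta_1$ are constant on these images. Inserting $\phi_{\mu,\nu}$ in \eqref{E:law} gives
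\[
\beta_1=e^{-\nu}\bigl(\beta_1+(\kappa_1-6)\mu\bigr)
\]
for all small $\mu,\nu$. Hence $\kappa_1=6$ and $\beta_1=0$ on step controls, and by density on all controls. So $W=\sqrt6B$ up to $\tau_\delta$.
\end{proof}

In particular a single instance of locality is enough to characterize $SLE_6$.

\begin{corollary}
Let $\Sigma'\subsetneq\Sigma$ be the interiors of two compact bordered Riemann surfaces which coincide near a boundary point $p$. If an SLE on $\Sigma$ and an SLE on $\Sigma'$, both started at $p$, have the same germ, then it is the germ of $SLE_6$.
\end{corollary}

\begin{proof}
Otherwise there is a conformal map of $\Sigma'$ onto $\Sigma$ which is the identity near $p$. By the identity theorem it is the inclusion, which is not onto.
\end{proof}

\begin{remark}
For constant $\kappa$, Girsanov's theorem makes the initial pieces on any two surfaces mutually absolutely continuous. So the surface is encoded in the law, and cannot be read from one sample. The divisor $D$ is not determined in general, since the coefficients need not depend on it.
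\end{remark}

\section{Moduli space from the diffusion}

We now assume no surface. Let $F_0(z,\theta,m)$, $Y(\theta,m)\in\R^d$, $b(\theta,m)$ and $k(\theta,m)>0$ be arbitrary real analytic germs at the origin, with $m\in\R^d$. Put $F=2/(z-\theta)+F_0$. A \emph{Komatu-Loewner diffusion with $d$ parameters} is the solution of
\begin{equation}\label{E:KL}
\partial_tG_t=F(G_t,\theta_t,m_t),\qquad dm=Y\,dt,\qquad d\theta=\sqrt k\,dB+b\,dt,
\end{equation}
with $G_0=\id$, $\theta_0=0$, $m_0=0$, up to a small stopping time. Its hull consists of the points near $0$ in the upper half-plane whose trajectories have met $\theta$. In a local coordinate the system of \cite{BF1} has this form, with $m$ the moduli and $Y$ their Schiffer variation.

We shall see that after a change of time the hulls $K_t$ form an ordinary Loewner chain, with $dW_t=\sqrt{\kappa_t}\,dB_t+\beta_t\,dt$. We call the diffusion \emph{geometric} if, a.s.\ before some $\tau_\delta$, the pair $(\kappa_t,\beta_t)$ is a fixed continuous function of $(K_t,W_t)$. Hulls carry the Carath\'eodory topology. Every SLE on a marked surface has this property, by \eqref{E:sle}.

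\begin{theorem}[Existence of the surface]\label{T:structure}
A geometric Komatu-Loewner diffusion with $d$ parameters has the germ of an SLE with analytic coefficients on a marked surface $S$, whose genus satisfies $3g(X)-3\le d$. Unless this germ is that of $SLE_6$, the surface is unique up to $\simeq$.
\end{theorem}

Uniqueness is Theorem \ref{T:torelli}. Existence needs four lemmas. The first compares \eqref{E:KL} with \eqref{E:loewner}. Take $r$ and then $\delta$ small.

\begin{lemma}\label{L:compare}
Each control determines $m_s\in\R^d$ and real conformal maps $\Psi_s$, near the identity on $\{|\zeta|<3r\}$, with $m_0=0$, $\Psi_0=\id$ and, writing $w=w(s)$,
\begin{equation}\label{E:Psi}
\begin{aligned}
\partial_sm&=\Psi'(w)^2\,Y(\Psi(w),m),\\
\partial_s\Psi(\zeta)&=\Psi'(w)^2F(\Psi(\zeta),\Psi(w),m)-\frac{2\Psi'(\zeta)}{\zeta-w}.
\end{aligned}
\end{equation}
They are continuous in the control and analytic in the parameters of a step control.
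\end{lemma}

\begin{proof}
For $g,G\in E$ near the identity and small $y$ put
\begin{equation}\label{E:cj}
c_j(y)=\frac1{2\pi i}\oint_C\frac{G\,dg}{(g-y)^{j+1}} .
\end{equation}
Consider the analytic vector field $L_y$ on $E\times E\times\R^d$ given by
\[
\dot g=\frac2{g-y},\qquad \dot G=c_1(y)^2F(G,c_0(y),m),\qquad \dot m=c_1(y)^2Y(c_0(y),m).
\]
Follow it from $(\id,\id,0)$ with $y=w(s)$. Picard iteration gives a solution with the stated dependence on the control. It remains to show that $\Psi=G\circ g^{-1}$ extends holomorphically inside $g(C)$. Then $c_j(y)$ is its $j$th Taylor coefficient at $y$, and \eqref{E:Psi} follows.

The extension exists if and only if $\oint_CG\,g^j\,dg=0$ for all $j\ge0$. Suppose this holds at the start of a step with constant $w$. The poles at $\zeta=w$ in \eqref{E:Psi} cancel. So \eqref{E:Psi} has a solution in formal powers of $s$ whose coefficients are holomorphic in $|\zeta|<3r$. Its composition with $g_s$ is the Taylor series of $G_s$ near $C$, by uniqueness of formal solutions. The integrals thus vanish to infinite order in $s$, and by analyticity they vanish throughout the step. Induction gives the claim for step controls, and continuity gives it for all controls.
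\end{proof}

For a control ending at time $t$ write $m=m_t$ and
\[
\psi(z)=\Psi_t(x+z)=c_0+c_1z+c_2z^2+\cdots .
\]
Define
\begin{equation}\label{E:coeff}
\kappa=k(c_0,m),\qquad
\beta=c_1\bigl(b(c_0,m)-F_0(c_0,c_0,m)\bigr)+(6-\kappa)\frac{c_2}{c_1}.
\end{equation}
These satisfy \eqref{E:law} when $\psi$ is replaced by $\psi\circ\phi^{-1}$. They are Lipschitz functionals of the control, so $dW=\sqrt\kappa\,dB+\beta\,ds$ has a solution up to $\tau_\delta$.

Put $\theta=\Psi_s(W_s)$. Letting $\zeta\to w$ in \eqref{E:Psi} gives $(\partial_s\Psi)(w)=c_1^2F_0(c_0,c_0,m)-6c_2$. By It\^o's formula,
\[
d\theta=c_1\sqrt\kappa\,dB+\bigl(c_1\beta+(\kappa-6)c_2+c_1^2F_0\bigr)ds=c_1\sqrt k\,dB+c_1^2b\,ds .
\]
So $(\Psi_s\circ g_s,\theta,m)$ solves \eqref{E:KL} in the time $\int c_1^2\,ds$, and its hulls are those of $g_s$. As \eqref{E:KL} is unique in law, $W$ is the driving function of the Komatu-Loewner diffusion, and \eqref{E:coeff} gives its coefficients.

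From now on the diffusion is geometric. Call $(g,G,m,x)$ \emph{reachable} if it comes from a control. Let $\mathcal G$ be the space of functions on reachable points which depend only on $(g,x)$ and are restrictions of analytic functions of $(g,G,m,x)$. By Lemma \ref{L:support}, $\mathcal G$ contains $1$, $\kappa$ and $\beta$.

The operators $\partial_x$ and $L_y$ are one-sided derivatives along reachable points, and the change they make in $(g,x)$ depends only on $(g,x)$. So they act on $\mathcal G$. So do the Taylor coefficients $L^{(j)}$ in $L_y=\sum_{j\ge0}(y-x)^jL^{(j)}$.

Let $\w=\R((z))$, with bracket $[u,v]=uv'-vu'$. Put $\w_j=z^j\R[[z]]$ and $\n=\R[z^{-1}]$. Then $\w=\n\oplus\w_1$, and both summands are subalgebras.

\begin{lemma}\label{L:commute}
The assignment $-1\mapsto\partial_x$, $2z^{-j-1}\mapsto L^{(j)}$ is a representation of $\n$ on $\mathcal G$.
\end{lemma}

\begin{proof}
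At a reachable point take two vertical slits, based at $y\ne y'$ in the current coordinate, with capacities $2s$ and $2s'$. Growing them in either order gives controls with the same $(g,x)$. So $\varphi\in\mathcal G$ takes a common value $\varphi(s,s')$.

Let $\tilde y,\tilde y'$ be the images of the two tips, and let $a,a'$ be the rates at which Loewner time increases with $s,s'$. Then $\partial_s\varphi=aL_{\tilde y}\varphi$ and $\partial_{s'}\varphi=a'L_{\tilde y'}\varphi$. Loewner's equation gives, as in \cite{D1},
\[
\partial_s\tilde y'=\frac{2a}{\tilde y'-\tilde y},\qquad \partial_sa'=-\frac{4aa'}{(\tilde y'-\tilde y)^2},
\]
and the symmetric formulas. Since $L_y\varphi\in\mathcal G$ for each $y$, both mixed derivatives of $\varphi(s,s')$ exist and are continuous. They are therefore equal. At $s=s'=0$ this reads
\begin{equation}\label{E:comm}
(y-y')^2[L_y,L_{y'}]\varphi=2(y-y')(\partial_yL_y+\partial_{y'}L_{y'})\varphi-4(L_y-L_{y'})\varphi .
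\end{equation}
The fields $u_y=2/(\zeta-y)$ satisfy the same identity. Expand both identities in $y-x$ and $y'-x$, with $z=\zeta-x$. It follows that the $L^{(j)}$ have the same brackets as the $2z^{-j-1}$.

Finally $L_y$ commutes with $\partial_x$, so $[\partial_x,L^{(j)}]=(j+1)L^{(j+1)}$. This matches $[-1,2z^{-j-1}]=2(j+1)z^{-j-2}$.
\end{proof}

Let $\mathcal A$ be the algebra of polynomials in $c_1^{\pm1},c_2,c_3,\dots$ with coefficients analytic in $(c_0,m)$. Let $o$ be the point $m=0$, $\psi(z)=z$. For $u\in\w_{-1}$ with residue $2a$, define a derivation of $\mathcal A$ by the chain rule and
\[
\nabla_um=a\,c_1^2\,Y(c_0,m),\qquad \nabla_u\psi=a\,c_1^2\,F(\psi,c_0,m)-u\psi' .
\]
The poles at $z=0$ cancel. On reachable points $\nabla_{-1}=\partial_x$, and $\nabla_{2/z}=L^{(0)}$ by \eqref{E:Psi}.

For $v\in\w_1$ we have $\nabla_vm=0$, $\nabla_vc_0=0$ and $\nabla_vc_1=-v'(0)c_1$. Hence
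\[
[\nabla_v,\nabla_u]m=-2v'(0)\,a\,c_1^2Y,\qquad
[\nabla_v,\nabla_u]\psi=-2v'(0)\,a\,c_1^2F-[v,u]\psi' .
\]
Since $\Res[v,u]=-2v'(0)\Res u$, we get
\begin{equation}\label{E:cov}
[\nabla_v,\nabla_u]=\nabla_{[v,u]},\qquad v\in\w_1,\ u\in\w_{-1}.
\end{equation}
Also, by \eqref{E:coeff},
\begin{equation}\label{E:inf}
\nabla_v\kappa=0,\qquad \nabla_v\beta=-v'(0)\beta+\tfrac12v''(0)(\kappa-6),\qquad v\in\w_1 .
\end{equation}
We write $U(\cdot)$ for the enveloping algebra. A \emph{word} is a product of elements of $\w_{-1}$. Words span $U(\w)$, because $\w_{-1}$ generates $\w$.

\begin{lemma}\label{L:stab}
There is a linear map $\Lambda:U(\w)\to\R^2$ such that, for every word,
\begin{equation}\label{E:Lambda}
\Lambda(u_1\cdots u_n)=\bigl(\nabla_{u_1}\cdots\nabla_{u_n}(\kappa,\beta)\bigr)(o).
\end{equation}
It vanishes on $U(\w)\w_3$. The space
\[
\h=\{u\in\w:\Lambda(u\xi)=0\text{ for all }\xi\in U(\w)\}
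\]
is a subalgebra with $\dim\w/(\h+\w_0)\le d$. It is the annihilator, under $(q,u)\mapsto\Res(qu)$, of a space $Q$ of convergent real Laurent series.
\end{lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $U(\w)=U(\n)\otimes U(\w_1)$. By \eqref{E:cov} and \eqref{E:inf}, $U(\w_1)$ acts on the span of $1,\kappa,\beta$, which lies in $\mathcal G$. Define $\Lambda$ on a tensor by applying its second factor to $(\kappa,\beta)$, then its first factor through Lemma \ref{L:commute}, and evaluating at the initial point.

Then \eqref{E:Lambda} holds for words made of letters $1$ and $1/z$ followed by letters in $\w_1$. Any word is reduced to a combination of these by commuting letters in $\w_1$ to the right. By \eqref{E:cov} the same reduction is valid for the derivations. This proves \eqref{E:Lambda}, and shows that its right side is obtained by evaluating a pair of elements of $\mathcal G$. The vanishing on $U(\w)\w_3$ follows from \eqref{E:inf}. It is immediate that $\h$ is a subalgebra.

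Fix a word $\xi$. Commuting $u$ to the right shows that $\Lambda(u\xi)=0$ for $u\in\w_N$ with $N$ large. So each component of $\Lambda(u\xi)$ equals $\Res(qu)$ for some $q\in\R((z))$. Let $\varphi\in\mathcal G$ be the corresponding component of $\nabla_\xi(\kappa,\beta)$. For $j\ge0$ the coefficient of $z^j$ in $q$ is the value of $\frac12L^{(j)}\varphi$ at the initial point. As $L_y\varphi$ is analytic in $y$, the series $q$ converges. Let $Q$ be the span of all these series.

For the codimension, write each $u\in\w$ as a Lie polynomial in elements of $\w_{-1}$, linearly in $u$. Let $\tilde\nabla_u$ be the corresponding combination of commutators of derivations. Then $\Lambda(u\xi)=(\tilde\nabla_u\nabla_\xi(\kappa,\beta))(o)$ for every word $\xi$. The condition $(\tilde\nabla_um)(o)=0$ defines a subspace of codimension at most $d$. For $u$ in it put $v=-(\tilde\nabla_u\psi)(o)\in\w_0$. The derivations $\tilde\nabla_u$ and $\nabla_v$ agree at $o$ on $m$ and $\psi$, hence on $\mathcal A$. So $u-v\in\h$.
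\end{proof}

\begin{lemma}\label{L:curve}
There is a marked surface with $3g(X)-3\le d$ for which $\g_D$, expanded in the coordinate $z$, is contained in $\h$.
\end{lemma}

\begin{proof}
If $\h=\w$, take the sphere. Assume $\h\ne\w$, so that $Q\neq0$.

\emph{Weights.} Say that $u\ne0$ has weight $n$ if its leading term is a multiple of $z^{n+1}$. The set of weights occurring in $\h$ is closed under sums of distinct elements. It omits at most $d$ integers $n\le-2$, since the corresponding monomials are independent modulo $\h+\w_0$.

Suppose it contains some $n\ge2$. Adding $n$ repeatedly to very negative weights gives all integers not divisible by $n$. Sums of two of these give the rest. Then $\h$ is dense in the $z$-adic topology. Being an annihilator it is closed, so $\h=\w$, which we excluded. Hence all weights are at most $1$.

\emph{A ring of functions.} Let $A=\{a\in\R((z)):a\h\subset\h\}$. This is an algebra. It has no element of positive order, because the weights are bounded above. We use the identity
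\begin{equation}\label{E:wronski}
\sum_{\tau\in\mathfrak S_3}\operatorname{sgn}(\tau)\,[u_{\tau1},[u_{\tau2},[u_{\tau3},v]]]=-2\operatorname{Wr}(u_1,u_2,u_3)\,v ,
\end{equation}
where $\operatorname{Wr}$ is the Wronskian. It suffices to check it on monomials of weights $n_1,n_2,n_3,l$. The coefficient on the left is the alternating sum of $(l-n_3)(l+n_3-n_2)(l+n_3+n_2-n_1)$. This is an alternating cubic in the $n_i$, and setting $l=0$ shows that it is $-2\prod_{i<j}(n_j-n_i)$. The Wronskian is $\prod_{i<j}(n_j-n_i)\,z^{n_1+n_2+n_3}$, which proves \eqref{E:wronski}.

So $A$ contains the Wronskians of triples in $\h$. Taking distinct weights, we see that $A$ has elements of every sufficiently negative order.

\emph{The surface.} Fix $a_0\in A$ of order $-n<0$. In each residue class modulo $n$ choose an element of $A$ of greatest order. Subtracting leading terms shows that these $n$ elements are a basis of $A$ over $\R[a_0]$. The fraction field of $A+iA\subset\C((z))$ therefore has degree $n$ over $\C(a_0)$. It is the function field of a compact Riemann surface $X$, and conjugation of coefficients gives $\sigma$.

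The order in $z$ is a valuation onto $\mathbb Z$, so it defines a point $p$ fixed by $\sigma$. The function $a_0$ has degree $n$ and a pole of order $n$ at $p$, hence no other pole. Being integral over $\R[a_0]$, the ring $A$ lies in the ring $\tilde A$ of real meromorphic functions with no pole except at $p$. Comparing orders shows that $\tilde A/A$ has finite dimension. So $e\tilde A\subset A$ for some nonzero $e\in\R[a_0]$.

\emph{The coordinate.} Let $\h^\perp\supset Q$ be the annihilator of $\h$ in $\R((z))$. Since $\h$ has elements of every very negative order, $\h^\perp\cap\w_N=0$ for large $N$. Suppose $q\in\h^\perp\setminus Q$. Then $q\notin Q+\w_N$, so some linear functional vanishes on $Q+\w_N$ but not at $q$. It has the form $\Res(u\,\cdot)$ with $u\in\w$. Then $u\in\h$, a contradiction.

So $Q=\h^\perp$, and therefore $AQ\subset Q$. Every element of $A$ is thus a quotient of convergent series, and so is every meromorphic function on $X$. Applying this to a function with a simple zero at $p$ shows that $z$ is a holomorphic coordinate at $p$.

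\emph{The vector fields.} For $u,v\in\h$ and $a\in A$ we have $(ua')v=[u,av]-a[u,v]\in\h$. So $ua'\in A$. In particular $u=(ua_0')/a_0'$ is a meromorphic vector field on $X$. Fix $u\ne0$ in $\h$, and let $D$ be the divisor of zeros of $eu$ away from $p$. Then $\g_D\subset\tilde Aeu\subset\h$.

Suppose some $u\in\h$ had a pole of order $l$ at a point other than $p$. The ring $A+iA$ contains $e(\tilde A+i\tilde A)$, so it contains a function whose order at that point is not divisible by $l+1$. Applying $u$ repeatedly would produce a function in $A+iA$ with a pole there, which is impossible. So $\h\subset\g_0$, where $\g_0$ is the algebra for the empty divisor. The quotient $\w/(\g_0+\w_0)$ is a real form of $H^1(X,T_X)$. Its dimension is at least $3g(X)-3$ by Riemann--Roch, and at most $d$ by Lemma \ref{L:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:structure}]
Take the surface of Lemma \ref{L:curve}, and decrease $r$ and $\delta$ so that Section 2 applies. Let $\w^c\subset\w$ be the subalgebra of series converging in $0<|z|<5r$, and write $U=U(\w^c)$. For a formal power series $Z$ on $\M$ at $\pi(\id)$, with values in $\R^2$, define $\Lambda_Z:U\to\R^2$ by
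\[
\Lambda_Z(u_1\cdots u_n)=\bigl(\partial_{u_1}\cdots\partial_{u_n}(Z\circ\pi)\bigr)(\id).
\]

By \eqref{E:pair}, $\partial_u\pi\equiv0$ for $u\in\w^c\cap\w_3$. So $\Lambda_Z$ vanishes on $U(\w^c\cap\w_3)$, the left ideal generated by these fields. For $v\in\g_D$ consider the vector field $f\mapsto vf'$, on functions $f$ holomorphic beyond the annulus. It commutes with every $\partial_u$, and it equals $\partial_v$ at the identity. It annihilates $\pi$, by \eqref{E:pair} and Cauchy's theorem on $X^\circ$. So $\Lambda_Z$ also vanishes on $\g_DU$. By Lemmas \ref{L:stab} and \ref{L:curve}, $\Lambda$ vanishes on the same two subspaces.

Choose $e_1,\dots,e_N\in\w^c$ such that the $\partial_{e_i}\pi(\id)$ form a basis of the tangent space. By (V3) and the Poincar\'e--Birkhoff--Witt theorem, $U$ is spanned by these two subspaces and the ordered monomials $e^\alpha$. In suitable coordinates on $\M$, $\Lambda_Z(e^\alpha)$ is the derivative $\partial^\alpha Z$ plus derivatives of lower order. So there is a unique formal series $Z$ with $\Lambda_Z(e^\alpha)=\Lambda(e^\alpha)$ for all $\alpha$. For this series $\Lambda_Z=\Lambda$ on $U$.

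The map $\Phi_n$ is obtained from the identity by following successively flows of the fields $-1$, $2/\zeta$, $\zeta^2$ and $\zeta$, for times that are linear in the parameters. Following the corresponding $\nabla_u$ from $o$ gives $(m,\psi\circ\phi_{\mu,\nu}^{-1})$. Let $H_n$ be the value of \eqref{E:coeff} at this point. By Lemma \ref{L:compare} it is an analytic function on $P_n$. The Taylor coefficients of $H_n$ and of $Z\circ\pi\circ\Phi_n$ at the origin are the values of $\Lambda$ and $\Lambda_Z$ on the same elements of $U$. Hence
\begin{equation}\label{E:descent}
Z\circ\pi\circ\Phi_n=H_n
\end{equation}
as formal power series.

We now use the theorem of Eakin and Harris \cite{EH}. It states that if an analytic map germ has generic rank equal to the dimension of its target, then a formal power series whose composition with that germ converges is itself convergent. By \eqref{E:rank} and \eqref{E:descent}, $Z$ converges.

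Decrease $\delta$ so that all the sets $\pi(\Phi_n(P_n))$ lie in the domain of convergence. Then \eqref{E:descent} holds on $P_n$ by analytic continuation. By density, $(\kappa,\beta)=Z(\pi(f))$ for every control. The rule \eqref{E:law} holds for \eqref{E:coeff}. By \eqref{E:rank} it therefore holds for $Z$ on an open set, and by (V1) and analyticity it holds near $\pi(\id)$. So $W$ solves \eqref{E:sle} with the analytic coefficients $Z$.
\end{proof}

Together the two theorems show that the number of parameters used in \cite{BF1,BF2} cannot be reduced by more than an additive constant.

\begin{corollary}
Consider an SLE on a marked surface whose germ is not that of $SLE_6$. Every Komatu-Loewner diffusion with this germ has at least $3g(X)-3$ parameters. In a plane domain of connectivity $n$ it has at least $3n-6$.
\end{corollary}

\begin{proof}
Such a diffusion has the coefficients of the SLE, so it is geometric. The surface given by Theorem \ref{T:structure} is $X$, by Theorem \ref{T:torelli}. The double of the plane domain has genus $n-1$.
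\end{proof}

\begin{remark}
Continuity in the hull cannot be dropped from Theorem \ref{T:structure}. Take $d=1$, $F_0=0$, $k$ constant, $Y=\theta^3$ and $b=m$. Then $\beta_t=\int_0^tW_s^3\,ds$ and $L_y\beta=y^3$. For $\varphi=\beta$ the left side of \eqref{E:comm} is $0$ and the right side is $2(y-y')^3$. So this diffusion is not geometric, and it is not an SLE on any surface.
\end{remark}

The radial, chordal and bilateral evolutions of \cite{BF1,BF2} differ here only in the divisor and the coefficients, so the results apply to all three. We have not treated surfaces of infinite topological type. We also do not know whether Theorem \ref{T:structure} has a version for coefficients that are only smooth.

\end{document}
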